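\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm,includefoot]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\iz}[1]{\textbf{(z#1)}}
\newcommand{\ip}[1]{\textbf{(p#1)}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\out}{out}

\title{Strong immersions and minimum outdegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
An \emph{immersion} of a digraph $F$ in a digraph $D$ represents the vertices of $F$ by distinct vertices of $D$ and the edges of $F$
by pairwise edge-disjoint directed paths. It is \emph{strong} if none of the paths passes through a vertex representing a vertex of $F$.
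Large minimum degree forces every undirected graph as a strong immersion, but large minimum outdegree does not force every digraph.
We determine exactly which digraphs it does force. A \emph{palm tree} is a digraph with a vertex from which every vertex is reached by exactly one directed path.
We prove that $F$ is strongly immersed in all simple digraphs of sufficiently large minimum outdegree if and only if $F$ is a subdigraph of a palm tree.
We also solve the corresponding problem for weak immersions, where the class is larger and outdegree linear in the size of $F$ suffices.
Lochet's theorem on transitive tournaments is the acyclic case of the latter result.
\end{abstract}

Our digraphs are finite and non-null, and they may have loops and parallel edges. A digraph is \emph{simple} if it has no loops and no two of its edges have
the same tail and the same head; opposite edges are allowed. Paths, cycles and walks are directed, and a path may consist of a single vertex.

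An \emph{immersion} of a digraph $F$ in a digraph $D$ is a function $\theta$ on $V(F)\cup E(F)$ with the following properties.
\begin{itemize}
\item The vertices of $F$ are mapped to distinct vertices of $D$, called the \emph{branch vertices}.
\item An edge from $u$ to $v$ is mapped to a path from $\theta(u)$ to $\theta(v)$, or to a cycle through $\theta(u)$ if $u=v$.
\item The images of distinct edges are edge-disjoint.
\end{itemize}
The immersion is \emph{strong} if the only branch vertices on $\theta(e)$ are the images of the ends of $e$, for every edge $e$.
An immersion that is not required to be strong is also called \emph{weak}. Both containment relations are transitive.

For undirected graphs, the effect of degree on immersions is well understood. DeVos et al.~\cite{mindim} showed that a linear bound on the minimum degree of a simple graph
forces a strong immersion of a given clique. Under an edge-connectivity assumption, a single vertex with many neighbors is enough.
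This was proved for weak immersions by Marx and Wollan~\cite{mw}, and for strong immersions by Dvo\v r\'ak and Klimo\v sov\'a~\cite{dk}, who found one universal
family of unavoidable graphs, the multistars. Their result underlies the structure theorem for strong immersions~\cite{dw}.
The obstacle in passing from weak to strong immersions is that many paths may be forced through one vertex, which then cannot serve as a branch vertex.

For digraphs, even the qualitative picture is different. Large minimum outdegree does not force a subdivision of the complete digraph on three vertices (Thomassen~\cite{thom}).
It does not even force a weak immersion of the digraph with two vertices and two edges in each direction (Mader~\cite{mader}, DeVos et al.~\cite{dmms}).
Let us call a digraph $F$ \emph{strongly unavoidable} if there exists $d$ such that every simple digraph of minimum outdegree at least $d$ contains $F$ as a strong immersion,
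and let us define \emph{weakly unavoidable} digraphs in the same way. The basic problem is then to decide which digraphs are unavoidable.

Most of the work on this problem concerns acyclic digraphs. Mader~\cite{mader} conjectured that they are forced even as subdivisions; see Aboulker et al.~\cite{aboulker}
for partial results and for the general question about subdivisions. DeVos et al.~\cite{dmms} conjectured the weakening to immersions, and Lochet~\cite{lochet} proved it.

\begin{theorem}[Lochet~\cite{lochet}]\label{thm-lochet}
Every acyclic digraph is weakly unavoidable.
\end{theorem}

Lochet's proof finds a path with many parallel edges as a weak immersion. It says nothing about strong immersions, since such a path does not strongly immerse
the transitive tournament on three vertices. For Eulerian hosts, all digraphs are forced as weak immersions~\cite{dmms}, with a linear bound due to Gir\~ao and Letzter~\cite{gl}.

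In this paper, we describe all strongly unavoidable and all weakly unavoidable digraphs. In a rooted tree $T$, we count each vertex among its own ancestors and descendants,
and we write $T_v$ for the set of descendants of $v$. Following Tarjan~\cite{tarjan}, a \emph{palm tree} is a digraph obtained from a rooted tree, directed away from the root,
by adding any number of edges from vertices to their ancestors. The added edges are \emph{fronds}; we allow loops and parallel fronds.
Equivalently, a palm tree is a digraph with a vertex from which every vertex is reached by exactly one path.
Let $T^\uparrow$ be the simple palm tree that has the tree $T$ and one frond from each vertex to each of its proper ancestors. Our main result is the following.

\begin{theorem}\label{thm-main}
There exists a function $d(k)=2^{O(k\log k)}$ such that for every rooted tree $T$ with at most $k$ vertices, every simple digraph of minimum outdegree at least $d(k)$ contains $T^\uparrow$ as a strong immersion.
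\end{theorem}

For weak immersions, the proof is much shorter and gives a linear bound.

\begin{theorem}\label{thm-weak}
Every simple digraph of minimum outdegree at least $4(m+1)$ contains every loopless palm tree with $m$ edges as a weak immersion.
\end{theorem}

Palm trees can themselves have large minimum outdegree. Let $B_t=T^\uparrow$, where $T$ is the rooted tree in which each vertex of depth $j\le t$ has $t-j$ children.
All vertices of $B_t$ have outdegree exactly $t$. Digraphs of this kind were used as counterexamples by DeVos et al.~\cite{dmms}.
Theorem~\ref{thm-main} shows that no other counterexamples are ever needed: whatever is avoided by some simple digraphs of arbitrarily large minimum outdegree is avoided by all the digraphs $B_t$.

This leads to explicit characterizations. A \emph{layout} of a digraph $F$ is a rooted tree $T$ with vertex set $V(F)$ such that for each vertex $v$, at most one edge of $F$ enters the set $T_v$.
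The layout is \emph{strong} if this edge, whenever it exists, goes from the parent of $v$ to $v$. In other words, $T$ is a strong layout if every edge of $F$ leads to an ancestor or to a child of its tail,
and no two edges of the second kind are parallel.

\begin{theorem}\label{thm-strongchar}
For a digraph $F$, the following statements are equivalent:
\begin{itemize}
\item[\textrm{(i)}] $F$ is strongly unavoidable.
\item[\textrm{(ii)}] $F$ is a subdigraph of a palm tree.
\item[\textrm{(iii)}] $F$ has a strong layout.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-weakchar}
A digraph $F$ is weakly unavoidable if and only if it has a layout. If $F$ has a layout and is loopless, then it is weakly immersed in every simple digraph of minimum outdegree at least $4(|V(F)|+|E(F)|)$.
\end{theorem}

An acyclic digraph has a strong layout that is a path, so Theorem~\ref{thm-lochet} holds for strong immersions as well. However, the unavoidable digraphs go far beyond the acyclic ones.
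For example, depth-first search gives every $2$-edge-connected graph a strongly connected orientation that is a palm tree.
A strongly connected digraph contains all parent-to-child edges of any of its strong layouts, and hence it is strongly unavoidable if and only if it is a palm tree.

Let us remark that the two classes differ. Consider the cycle $s_1t_1s_2t_2$ with the edges $s_1t_1$ and $s_2t_2$ doubled. It is strongly connected and is not a palm tree,
so it is not strongly unavoidable. It does have a layout, in which $s_1$ and $t_2$ are children of the root $t_1$, and $s_2$ is a child of $t_2$.

Theorem~\ref{thm-main} can also be read as an analogue of the grid theorem, with palm trees as the obstructions and with outdegree as the parameter.

\begin{corollary}\label{cor-class}
For a class $\GG$ of digraphs, the following statements are equivalent:
\begin{itemize}
\item[\textrm{(i)}] Some palm tree is strongly immersed in no member of $\GG$.
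\item[\textrm{(ii)}] There exists $t$ such that no simple digraph of minimum outdegree at least $t$ is strongly immersed in a member of $\GG$.
\end{itemize}
The same holds for weak immersions.
\end{corollary}

In particular, large minimum outdegree always has a witness of bounded size: every simple digraph of sufficiently large minimum outdegree strongly immerses
a simple digraph of minimum outdegree $t$ with fewer than $3\cdot t!$ vertices, namely $B_t$. Finally, for strongly connected digraphs we can also say what is gained by assuming large indegrees.

\begin{corollary}\label{cor-semi}
A strongly connected digraph $F$ is strongly immersed in all simple digraphs with sufficiently large minimum indegree and outdegree if and only if $F$ or its reverse is a palm tree.
\end{corollary}

We do not know whether the bound in Theorem~\ref{thm-main} can be made polynomial, and our arguments do not apply to subdivisions.

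Section~\ref{sec-cor} derives Theorems~\ref{thm-strongchar} and \ref{thm-weakchar} and both corollaries from Theorems~\ref{thm-main} and \ref{thm-weak}.
These two theorems are proved in Section~\ref{sec-main}, using only the theorems of Menger and Edmonds.

\section{Corollaries}\label{sec-cor}

We first check that strong layouts are inherited by strong immersions.

\begin{lemma}\label{lem-closed}
If $F$ is strongly immersed in a digraph with a strong layout, then $F$ has a strong layout.
\end{lemma}
\begin{proof}
Let $\theta$ be a strong immersion of $F$ in a digraph $G$ with a strong layout $T$. We use induction on $|V(G)|$, and we can assume that each edge of $G$ is used by $\theta$.
If all vertices of $G$ are branch vertices, then $G$ is isomorphic to $F$. Otherwise, let $v$ be a vertex that is not a branch vertex.
On each path or cycle $\theta(e)$ through $v$, replace the two edges incident with $v$ by a single \emph{new} edge, and then delete $v$.
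The resulting digraph $G'$ contains $F$ as a strong immersion, so it suffices to find a strong layout of $G'$.

Let $c_1,\ldots,c_q$ be the children of $v$, and let $p$ be its parent, if it has one. The tail of a new edge is $p$ or a proper descendant of $v$.
Its head is a proper ancestor of $v$ or one of $c_1,\ldots,c_q$, and each $c_j$ is the head of at most one new edge.
Define an auxiliary digraph on $\{c_1,\ldots,c_q\}$, with an edge $c_ic_j$ if a new edge leads from $T_{c_i}$ to $c_j$.
Its indegrees are at most one, so its cycles (including loops) are disjoint. Mark one vertex on each cycle.

Now delete $v$ from $T$. If $c_j$ is unmarked and has indegree one in the auxiliary digraph, make $c_j$ a child of the tail of the new edge entering it.
Make every other $c_j$ a child of $p$, or a root if $p$ does not exist. We obtain a rooted forest in which all ancestor relations of $T$ not involving $v$ still hold.
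A new edge whose head is a proper ancestor of $v$ in $T$ leads to an ancestor of its tail. So does a new edge whose head $c_j$ is marked, because
the whole cycle through $c_j$ now consists of descendants of $c_j$. Every other new edge is the only edge from a parent to a child.
The old edges keep their types. In particular, no edge joins different trees of the forest, and making all roots but one children of the remaining root gives a strong layout of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-strongchar}.]
If $F$ is strongly unavoidable, then it is strongly immersed in some $B_t$, and Lemma~\ref{lem-closed} gives $\mathrm{(i)}\Rightarrow\mathrm{(iii)}$.
Adding the missing parent-to-child edges of a strong layout turns $F$ into a palm tree, and thus $\mathrm{(iii)}\Rightarrow\mathrm{(ii)}$.

Finally, let $P$ be a palm tree. For each frond $e$ of $P$, give the tail of $e$ a new child $c_e$, and let $T$ be the resulting rooted tree.
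Routing each frond $e$ through $c_e$, we obtain a strong immersion of $P$ in $T^\uparrow$. Hence, $\mathrm{(ii)}\Rightarrow\mathrm{(i)}$ follows from Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weakchar}.]
Suppose that $T$ is a layout of $F$. We build a palm tree $P$ with the tree $T$. Consider an edge $e$ of $F$ from $a$ to $b$, and let $c$ be the lowest common ancestor of $a$ and $b$.
If $a\neq c$ or $e$ is a loop, add a frond from $a$ to $c$. Route $e$ along this frond, if it was added, and then along the path of $T$ from $c$ to $b$.
The tree edge with head $v$ is used only by the edges of $F$ entering $T_v$, so this is an immersion of $F$ in $P$. By Theorem~\ref{thm-strongchar}, $F$ is weakly unavoidable.
Moreover, $|E(P)|+1\le |V(F)|+|E(F)|$, and $P$ is loopless if $F$ is. The stated bound thus follows from Theorem~\ref{thm-weak}.

Conversely, if $F$ is weakly unavoidable, then it is immersed in some $B_t=T^\uparrow$. Identify $V(F)$ with the set of branch vertices.
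For each $v\in V(T)$, at most one edge of $T^\uparrow$ enters $T_v$, and thus at most one edge of $F$ enters $T_v\cap V(F)$.
As long as $V(T)\neq V(F)$, choose a deepest vertex $v\in V(T)\setminus V(F)$. Delete $v$ if it is a leaf, and otherwise contract it into one of its children.
These operations create no new sets of the form $T_w\cap V(F)$, and so they end with a layout of $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-class}.]
For both kinds of immersion, $\mathrm{(i)}\Rightarrow\mathrm{(ii)}$ follows from Theorem~\ref{thm-strongchar} and transitivity. For the converse, take the palm tree $B_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-semi}.]
The condition is sufficient by Theorem~\ref{thm-strongchar}, applied to the host digraph or to its reverse. For the necessity, take disjoint copies of $B_t$ and of its reverse $B'_t$,
and add all edges from $B'_t$ to $B_t$. All indegrees and outdegrees are then at least $t$. An immersion of a strongly connected digraph $F$ lies within $B_t$ or within $B'_t$.
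If the immersion is strong, then Lemma~\ref{lem-closed} shows that $F$ or its reverse has a strong layout, and thus is a palm tree.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and \ref{thm-weak}}\label{sec-main}

For a digraph $G$ and disjoint sets $X,Y\subseteq V(G)$, let $e_G(X,Y)$ be the number of edges from $X$ to $Y$. Let $\out_G(X)$ be the number of edges leaving $X$, and let $N_G(X)$ be the set of their heads.
A \emph{path from $u$ into $X$} is a path that starts at $u$ and whose last vertex is its only vertex in $X$.
An \emph{arborescence to $r$} is a spanning subdigraph in which $r$ has outdegree zero, all other vertices have outdegree one, and every vertex has a path to $r$.
We use the following form of the branching theorem.

\begin{theorem}[Edmonds~\cite{edmonds}]\label{thm-edmonds}
Let $r_1,\ldots,r_n$ be vertices of a digraph $G$, not necessarily distinct. If $\out_G(X)\ge|\{i:r_i\notin X\}|$ for every nonempty set $X\subseteq V(G)$,
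then $G$ contains pairwise edge-disjoint arborescences to $r_1,\ldots,r_n$.
\end{theorem}

The root of the palm tree will be mapped to a vertex provided by the next lemma. The averaging over a minimal family in its proof is adapted from Lochet~\cite{lochet}.

\begin{lemma}\label{lem-sink}
For every digraph $D$ and every integer $\lambda\ge1$, there exist a set $R\subseteq V(D)$ and a vertex $x\in R$ such that $\out_D(R)<2\lambda$
and $D[R]$ contains $\lambda$ pairwise edge-disjoint arborescences to $x$.
\end{lemma}
\begin{proof}
Let $R$ be a minimal nonempty set with $\out_D(R)<2\lambda$; note that $\out_D(V(D))=0$. Call a nonempty set $X\subseteq R$ a \emph{trap} if $\out_{D[R]}(X)<\lambda$.
By Theorem~\ref{thm-edmonds}, it suffices to find a vertex $x$ that belongs to all traps.

Suppose there is none, and let $X_1,\ldots,X_q$ be a minimal family of traps with empty intersection. Then $q\ge2$, and the sets $S_i=\bigcap_{j\neq i}X_j$ are nonempty and pairwise disjoint.
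Each edge leaving $S_i$ either leaves $R$, or is an edge of $D[R]$ leaving one of the traps $X_j$. Hence
$$\sum_{i=1}^q\out_D(S_i)\le\out_D(R)+q(\lambda-1)<2\lambda q.$$
Some $S_i$ therefore contradicts the minimality of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak}.]
For a loopless palm tree $P$ with root $r$, let $s(P)=|E(P)|+1$, so that $|V(P)|\le s(P)$. We prove the following by induction:
if $D$ is simple and has minimum outdegree at least $4s(P)$, then for each $u\in V(D)$ there is an immersion $\theta$ of $P$ in $D$, together with a path from $u$ to $\theta(r)$ that is edge-disjoint from it.

This is clear if $P$ has one vertex. Otherwise, let $P_1,\ldots,P_b$ be the palm trees that form $P-r$, and let $\lambda-1$ be the number of fronds with head $r$.
Then $s(P)=\lambda+\sigma$, where $\sigma=\sum_i s(P_i)$. We can assume that all vertices of $D$ are reachable from $u$. Apply Lemma~\ref{lem-sink}, and let $L$ be obtained from $D[R]$
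by deleting $x$ and the edges of the $\lambda$ arborescences. The minimum outdegree of $L$ is at least $4s(P)-3\lambda-1\ge4\sigma$, and $x$ has at least $4\sigma$ outneighbors in $L$.

For $i=1,\ldots,b$ in turn, choose an outneighbor $u_i\in V(L)$ of $x$ that was not chosen before, and apply the induction hypothesis to $P_i$, $L$ and $u_i$.
Then delete from $L$ the branch vertices and the edges of the $s(P_i)$ paths obtained. This decreases each outdegree by at most $2s(P_i)$, so the process can be completed.

Map $r$ to $x$. The tree edge from $r$ to $P_i$ is represented by $xu_i$ followed by the path from $u_i$. Each frond with head $r$ is routed in its own arborescence.
The last arborescence extends a path from $u$ into $R$ to a path from $u$ to $x$.
\end{proof}

This construction fails to be strong in two ways. The paths in the arborescences may be forced through branch vertices, and the paths of one subtree may pass through the branch vertices chosen later for another.
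The next two lemmas deal with the first problem. They give a set $Z$ that can be left while avoiding any few of its vertices, and from whose boundary we can continue to $x$ without returning to $Z$.

\begin{lemma}\label{lem-drain}
Let $m\ge1$ be an integer, and let $u$ and $x$ be distinct vertices of a digraph $G$ with vertex set $V$. Suppose that $\out_G(X)\ge m^2$ for every nonempty set $X\subseteq V\setminus\{x\}$.
Then there exist a set $Z\subseteq V\setminus\{x\}$ and a path $Q$ in $G-x$ from $u$ into $Z$ satisfying the following conditions:
\begin{description}
\item[\iz{1}] $|N_G(Z)|\le m^2$,
\item[\iz{2}] if $e_1,\ldots,e_n$ are distinct edges leaving $Z$ and $n\le m$, then $G-Z-E(Q)$ contains $n$ pairwise edge-disjoint paths to $x$, the $i$-th of them starting at the head of $e_i$, and
\item[\iz{3}] $|Y|+e_G(A,V\setminus(A\cup Y))\ge m$ for all disjoint sets $A,Y\subseteq Z$ with $A\neq\emptyset$.
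\end{description}
\end{lemma}
\begin{proof}
The set $V\setminus\{x\}$ and the one-vertex path $u$ satisfy \iz{1} and \iz{2}. Choose $Z$ and $Q$ satisfying these two conditions with $|Z|$ minimum, and let $w$ be the last vertex of $Q$.
All vertices of $Z$ are reachable from $w$ in $G[Z]$, since otherwise we could replace $Z$ by the set of those that are.

Suppose that $A$ and $Y$ violate \iz{3}. Among all pairs $(Z',H)$ with $A\subseteq Z'\subseteq Z$ and $H\subseteq Y\setminus Z'$, choose one minimizing
$$\mu=m|H|+e_G(Z',V\setminus(Z'\cup H)).$$
The pair $(A,Y)$ shows that $\mu\le m(m-1)<m^2$. As $\out_G(Z')\ge m^2$, the set $H$ is nonempty, and thus $|Z'|<|Z|$. Also, $|N_G(Z')|\le\mu$, so $Z'$ satisfies \iz{1}.
We now extend $Q$ into $Z'$ so that \iz{2} holds, which will be a contradiction.

Define a digraph $G^\star$ as follows. Start with the edges of $G$ whose tails are in $Z$. Delete those that go from $Z'$ to $Z'\cup H$.
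Identify $Z'$ to a vertex $s$, and identify $V\setminus Z$ to a vertex $t$. Add $m$ parallel edges from $s$ to each vertex of $H$, so that $s$ has outdegree exactly $\mu$.
Finally, add an edge from $t$ to the vertex $w^\star$ corresponding to $w$. Consider a nonempty set $X\subseteq V(G^\star)$.
\begin{itemize}
\item If $s,t\notin X$, then $\out_{G^\star}(X)=\out_G(X)\ge m^2\ge\mu+1$.
\item If $s\in X$ and $t\notin X$, let $X_0=X\setminus\{s\}$. Then
$$\out_{G^\star}(X)\ge m|H\setminus X_0|+e_G\bigl(Z'\cup X_0,V\setminus(Z'\cup X_0\cup H)\bigr)\ge\mu,$$
since $(Z'\cup X_0,H\setminus X_0)$ was one of the pairs considered.
\item If $t\in X$ and $s\notin X$, then $\out_{G^\star}(X)\ge1$, since $s$ is reachable from $t$ through $w^\star$.
\end{itemize}
By Theorem~\ref{thm-edmonds}, $G^\star$ contains $\mu$ paths from $s$ to $t$ and a path from $w^\star$ to $s$, all pairwise edge-disjoint.
The last path avoids $t$, because the only edge leaving $t$ ends at $w^\star$. Hence it corresponds to a path $Q'$ in $G[Z]$ from $w$ into $Z'$, and $Q+Q'$ is a path from $u$ into $Z'$.
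Each edge leaving $s$ is the first edge of one of the other $\mu$ paths.

Let $e_1,\ldots,e_n$ be distinct edges of $G$ leaving $Z'$, where $n\le m$. We assign a different path from $s$ to $t$ to each $e_i$.
If the head of $e_i$ is not in $H$, take the path starting with $e_i$. If the head is $h\in H$, take one of the $m$ paths starting with an edge from $s$ to $h$, and replace its first edge by $e_i$.
We obtain edge-disjoint paths in $G-E(Q')$ that start with $e_1,\ldots,e_n$, have their internal vertices in $Z\setminus Z'$, and end with distinct edges leaving $Z$.
Extend them to $x$ using \iz{2} for $Z$ and $Q$, and remove their first edges.
The edges of $Q$ and of the extensions have tails outside $Z$, while the edges of $Q'$ and of the initial parts have tails in $Z$.
Therefore, the resulting paths are pairwise edge-disjoint and lie in $G-Z'-E(Q+Q')$, as required.
\end{proof}

Condition \iz{3} can be secured by setting aside a bounded number of edges at each vertex. This is a standard uncrossing argument for rooted connectivity; see for example Frank~\cite{frank}.

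\begin{lemma}\label{lem-sparse}
Suppose that a set $Z$ satisfies \iz{3} in a digraph $G$, with $m=2k$. Then $G$ has a subdigraph $C$ of maximum outdegree at most $m$, all of whose edges have tails in $Z$, with the following property.
Whenever $Y_0\subseteq Y\subseteq Z$ and $|Y|\le k$, the digraph $C$ contains pairwise edge-disjoint paths, one from each vertex of $Y_0$ into $V(G)\setminus Z$, whose internal vertices avoid $Y$.
\end{lemma}
\begin{proof}
Let $C$ be a minimal spanning subdigraph of $G$ in which $Z$ satisfies \iz{3}. Its edges have tails in $Z$. For $A\subseteq B\subseteq Z$, let $g(A,B)=|B|-|A|+e_C(A,V(G)\setminus B)$.
We have $g(A,B)\ge m$ whenever $A\neq\emptyset$. Considering the contribution of each edge, we see that
$$g(A\cap A',B\cap B')+g(A\cup A',B\cup B')\le g(A,B)+g(A',B').$$
Hence, for each $v\in Z$, the pairs $(A,B)$ with $v\in A$ and $g(A,B)=m$ are closed under intersection. By the minimality of $C$, each edge of $C$ with tail $v$ has its head outside $B$ for one of these pairs.
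All such edges are counted in the intersection of the pairs, so there are at most $m$ of them.

Given $Y_0$ and $Y$, delete from $C$ all edges with heads in $Y$. By \iz{3} for $A$ and $Y\setminus A$, each nonempty set $A\subseteq Z$ is still left by at least $m-k\ge|Y_0|$ edges.
The paths exist by Menger's theorem.
\end{proof}

We now turn to the second problem. A given path can be protected from all future branch vertices at a bounded cost in outdegree, even though its ends need not be highly connected.

\begin{lemma}\label{lem-protect}
Let $k,d\ge1$ be integers, let $L$ be a simple subdigraph of a digraph $D$, and let $u\in V(L)$. Suppose that $L$ has minimum outdegree at least $d+2k+3$.
Let $P$ be a path in $D$ from $a$ to $b$ that is edge-disjoint from $L$. Then $L$ contains a subdigraph $L'$ of minimum outdegree at least $d$, a path $Q$ from $u$ into $V(L')$ and a set $J$ of edges such that
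\begin{itemize}
\item $E(L')$, $E(Q)$ and $J$ are pairwise disjoint, and
\item for every $Y\subseteq V(L')$ with $|Y|\le k$, some path from $a$ to $b$ with edges in $E(P)\cup J$ is disjoint from $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
We can assume that all vertices of $L$ are reachable from $u$ in $L$. If $P$ is disjoint from $L$, take $L'=L$, $Q=u$ and $J=\emptyset$.
Otherwise, let $v$ be the first vertex of $P$ in $L$, and let $Q_0$ be a path in $L$ from $u$ to $v$. Let $G$ be the union of $L-E(Q_0)$ and the subpath of $P$ from $v$ to $b$.

We claim that there exist a set $Z\subseteq V(G)$ with $v\in Z$ and $|N_G(Z)|\le k$, and paths $P_0,\ldots,P_k$ in $G$ from $v$ to $b$ (not necessarily distinct), such that each vertex of $Z\setminus\{v\}$ lies on at most one of them.
If $v=b$, take $Z=V(G)$ and one-vertex paths. Otherwise, let $Z$ be a minimal set such that $v\in Z$, $b\notin Z$, $|N_G(Z)|\le k$, and each vertex of $N_G(Z)$ has a path to $b$ in $G-Z$.
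Such a set exists, as $V(G)\setminus\{b\}$ has these properties.

Suppose that a set $Y\subseteq Z\setminus\{v\}$ of size at most $k$ meets all paths in $G$ from $v$ to $b$, and choose $Y$ minimal. It is nonempty, because of $P$.
Let $Z'$ be the set of vertices reachable from $v$ in $G-Y$. No vertex of $N_G(Z)$ belongs to $Z'$, since $b\notin Z'$. Thus $Z'\subseteq Z\setminus Y$, and clearly $N_G(Z')\subseteq Y$.
Each $y\in Y$ lies on a path from $v$ to $b$ avoiding $Y\setminus\{y\}$, and the part of this path starting at $y$ is disjoint from $Z'$. This contradicts the minimality of $Z$.

Consequently, by Menger's theorem, $G$ contains $k+1$ paths from $v$ into $V(G)\setminus Z$ such that no vertex of $Z\setminus\{v\}$ is on two of them.
(If $v$ has an outneighbor outside $Z$, we repeat a single edge.) Extending them to $b$ in $G-Z$ proves the claim.

Let $J$ consist of the edges of $L$ that lie on $P_0,\ldots,P_k$, and let $L'$ be the subdigraph of $L-E(Q_0)-J$ induced by $(Z\cap V(L))\setminus\{v\}$.
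Consider a vertex of $Z\cap V(L)$. Of its outgoing edges in $L$, at most one is in $Q_0$ and at most $k+1$ are in $J$. Of the others, at most $k$ leave $Z$ and at most one ends at $v$, because $L$ is simple.
Hence $L'$ has minimum outdegree at least $d$, and $L-E(Q_0)-J$ contains an edge $e$ from $v$ to $V(L')$. Let $Q$ be the initial segment of the walk $Q_0+e$ up to its first vertex in $L'$.
The sets $E(L')$, $E(Q)$ and $J$ are pairwise disjoint.

If $Y\subseteq V(L')$ has size at most $k$, then some $P_j$ is disjoint from $Y$. By the choice of $v$, the subpath of $P$ from $a$ to $v$ is also disjoint from $Y$.
The union of these two paths contains the required path from $a$ to $b$.
\end{proof}

As in the proof of Theorem~\ref{thm-weak}, the induction has to provide a path to the root.

\begin{definition}
Let $T$ be a tree with root $r$, and let $u$ be a vertex of a digraph $D$. A \emph{model of $T$ starting at $u$} consists of a strong immersion $\theta$ of $T^\uparrow$ in $D$ and an \emph{entry path} from $u$ to $\theta(r)$,
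which is edge-disjoint from $\theta$ and contains no branch vertex other than $\theta(r)$.
A positive integer $d$ is \emph{sufficient for $k$} if every simple digraph of minimum outdegree at least $d$ contains a model of every rooted tree with at most $k$ vertices, starting at any prescribed vertex.
\end{definition}

Note that a model of a tree with at most $k$ vertices consists of at most $k^2$ paths.

\begin{lemma}\label{lem-many}
Suppose that $d$ is sufficient for $k$, and let $T$ be a rooted tree with at most $k$ vertices. Let $L$ be a simple subdigraph of a digraph $D$, with minimum outdegree at least $d+(2k+3)p$, and let $u\in V(L)$.
Let $P_1,\ldots,P_p$ be paths in $D$ that are edge-disjoint from $L$, but not necessarily from one another.
Then $L$ contains a model of $T$ starting at $u$ and pairwise disjoint sets $J_1,\ldots,J_p$ of edges not used by the model, such that for each $i$,
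some path with the same ends as $P_i$ and with edges in $E(P_i)\cup J_i$ contains no branch vertex of the model.
\end{lemma}
\begin{proof}
Let $L_0=L$ and $u_0=u$. For $i=1,\ldots,p$, apply Lemma~\ref{lem-protect} to $L_{i-1}$, $u_{i-1}$ and $P_i$, obtaining $L_i$, $Q_i$ and $J_i$, and let $u_i$ be the last vertex of $Q_i$.
The digraph $L_p$ has minimum outdegree at least $d$, so it contains a model of $T$ starting at $u_p$. Its at most $k$ branch vertices belong to each $L_i$.
Since $Q_1+\ldots+Q_p$ is a path from $u$ into $V(L_p)$ that uses no edge of $J_1\cup\ldots\cup J_p$, we can prepend it to the entry path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}.]
Clearly, $d(1)=1$ is sufficient for $1$. For $k\ge2$, let
$$m=2k,\qquad\lambda=km^2+1,\qquad p=1+k\bigl(1+m(m^2+1)^m+k^2\bigr),$$
$$d(k)=d(k-1)+3\lambda+1+km+k+m^2+(3k+4)p.$$
Then $d(k)=2^{O(k\log k)}$. Assuming that $d(k-1)$ is sufficient for $k-1$, we show that $d(k)$ is sufficient for $k$.

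Let $T$ be a tree with root $r$ and with at least two and at most $k$ vertices, and let $T^1,\ldots,T^b$ be the subtrees rooted at the children of $r$.
Let $D$ be a simple digraph of minimum outdegree at least $d(k)$, and let $u\in V(D)$. We can assume that all vertices of $D$ are reachable from $u$.

\medskip\noindent\emph{The root.}
Let $R$ and $x$ be given by Lemma~\ref{lem-sink}. Use one of the $\lambda$ arborescences to extend a path from $u$ into $R$ to a path $Q_0$ from $u$ to $x$.
From the other arborescences, form $b$ disjoint groups of size $m^2$, and let $A_i$ be the union of the $i$-th group. Choose distinct outneighbors $u_1,\ldots,u_b\in R$ of $x$.
Let $L$ be obtained from $D[R]$ by deleting $x$ and the edges of all the arborescences. Its minimum outdegree is at least $d(k)-3\lambda-1$.
We will keep deleting from $L$, and we will maintain a list $\PP$ of paths, which initially consists of $Q_0$.

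\medskip\noindent\emph{The return routes.}
For $i=1,\ldots,b$ in turn, we do the following. Let $G_i=L\cup A_i$; this digraph has vertex set $R$. Because of $A_i$, Lemma~\ref{lem-drain} applies to $G_i$, $u_i$ and $x$, giving a set $Z_i$ and a path $Q_i$
from $u_i$ to a vertex $w_i\in Z_i$. Let $C_i\subseteq G_i$ be given by Lemma~\ref{lem-sparse}.
For each multiset that occurs as the multiset of heads of at most $m$ distinct edges of $G_i$ leaving $Z_i$, fix one system of paths as in \iz{2}.
We call these paths the \emph{outlets} of $Z_i$. By \iz{1}, there are at most $(m^2+1)^m$ systems, each with at most $m$ paths.
Add $Q_i$ and all the outlets to $\PP$, and delete their edges and the edges of $C_i$ from $L$.

The edges of $C_i$ have tails in $Z_i$, and those of $Q_i$ and of the outlets of $Z_i$ do not. Hence, after all $b$ steps the following conditions hold.
\begin{description}
\item[\ip{1}] Any two members of $\PP$ are edge-disjoint, unless they are outlets of the same set $Z_i$ from different systems.
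\item[\ip{2}] The digraphs $L,C_1,\ldots,C_b$ are pairwise edge-disjoint, and they are edge-disjoint from all members of $\PP$. None of these digraphs and paths uses an edge leaving $x$.
\end{description}

\medskip\noindent\emph{The subtrees.}
For $i=1,\ldots,b$ in turn, we find a model of $T^i$ starting at $w_i$, whose set of branch vertices will be denoted by $Y_i$.
Apply Lemma~\ref{lem-many} to $T^i$, the digraph $L[Z_i\cap V(L)]$, the vertex $w_i$ and all members of $\PP$.
Replace each member of $\PP$ by the path with the same ends and disjoint from $Y_i$ that the lemma provides, keeping its name.
Then add the paths of the model to $\PP$, and delete from $L$ the vertices of $Y_i$ and the edges of all current members of $\PP$.

Let us check that the lemma applies. The vertex $w_i$ is still in $L$, since it is an end of $Q_i$, and $Q_i$ has been made disjoint from $Y_1,\ldots,Y_{i-1}$.
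The list $\PP$ never has more than $p$ members, and deleting the edges of a path decreases each outdegree by at most one.
Thus preparing the return routes decreased the outdegrees in $L$ by at most $p+km$, and the previous subtrees decreased them by at most $kp+k$ in total.
By \iz{1}, restricting $L$ to $Z_i$ loses at most $m^2$ more. This leaves minimum outdegree at least $d(k-1)+(2k+3)p$, as required.

The rerouted paths and the new model acquire edges only from pairwise disjoint subsets of $E(L)$, so \ip{1} and \ip{2} are preserved.
Furthermore, during the $i$-th step $L$ contains no vertex of $\{x\}\cup Y_1\cup\ldots\cup Y_{i-1}$, so no path acquires such a vertex.
Let $Y=Y_1\cup\ldots\cup Y_b$, and note that $|Y|<k$. At the end, the following holds as well.
\begin{description}
\item[\ip{3}] No member of $\PP$ has an internal vertex in $Y\cup\{x\}$. The paths $Q_0,\ldots,Q_b$ and all the outlets are disjoint from $Y$.
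\end{description}

\medskip\noindent\emph{The model of $T$.}
Map $r$ to $x$, and use the rerouted paths of the models of $T^1,\ldots,T^b$ for the edges of $T^\uparrow$ not incident with $r$.
For the edge from $r$ to the root of $T^i$, take a path contained in the walk formed by the edge $xu_i$, the path $Q_i$ and the entry path of the model of $T^i$.

It remains to route one frond from each vertex of $Y_i$ to $x$, for each $i$. Since $Y_i\subseteq Y\cap Z_i$, Lemma~\ref{lem-sparse} gives edge-disjoint paths in $C_i$,
one from each vertex of $Y_i$ into $R\setminus Z_i$, with no internal vertices in $Y$. Their last edges are fewer than $m$ distinct edges of $G_i$ leaving $Z_i$.
Continue them along the system of outlets that was fixed for the multiset of heads of these edges, and take a path to $x$ within each resulting walk.

Only one system of outlets is used for each $i$, so all the chosen paths and $Q_0$ are pairwise edge-disjoint by \ip{1} and \ip{2}.
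By \ip{3}, the immersion is strong and $Q_0$ is an entry path for it. We have obtained a model of $T$ starting at $u$.
\end{proof}

\end{document}
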